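\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hS}{\widehat{\Sigma}}

\begin{document}
\title{The Willmore problem with symmetry need not have a solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Willmore energy $W$ attains its infimum among closed surfaces of each genus in $\Sp^3$. Kusner, L\"u and Wang asked whether this remains true when a finite symmetry group is prescribed. We show that it fails in every even genus, and that it fails for subgroups of $SO(4)$ as well as of $O(4)$. For explicit groups of order $4(m+1)$, the infimum among embedded symmetric surfaces of genus $2m$ is exactly $2\area(\xi_{m,1})-4\pi$, where $\xi_{m,1}$ is Lawson's minimal surface, and no surface attains it. In genus $2$ the groups have order $8$ and the infimum is $4\pi^2-4\pi$. Minimizing sequences lose all their genus and subconverge to a round sphere. The method also gives a Li--Yau eigenvalue inequality for surfaces spanning a circle, in any codimension and without symmetry.
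\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy of a surface $M$ in the unit sphere,
\[W(M)=\int_M(1+|H|^2),\]
is M\"obius invariant when $M$ is closed. Simon \cite{Simon} and Bauer--Kuwert \cite{BK} (see also \cite{K96}) proved that it has a minimizer of every genus in $\Sp^3$. In genus $1$ the minimizer is the Clifford torus, by the theorem of Marques and Neves \cite{MN}, which Ni and Wang \cite{NW} have just extended to tori of any codimension. Kusner \cite{K89} conjectured that in genus $m$ it is Lawson's minimal surface $\xi_{m,1}$ \cite{Lawson}. We write
\[A_m=\area(\xi_{m,1}),\qquad 2\pi^2=A_1\le A_m<8\pi .\]

Much of the evidence for the conjecture comes from symmetry.
\begin{itemize}
\item Choe and Soret \cite{CS} proved that the first Laplace eigenvalue of $\xi_{m,k}$ is $2$. Kusner and Wang \cite{KW} identified the eigenspace and proved that $\xi_{m,1}$ is $W$-stable.
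\item Kusner, L\"u and Wang \cite{KLW} proved that $\xi_{m,k}$ is the unique $W$-minimizer among embedded surfaces of its genus invariant under any one of three large subgroups of its symmetry group.
\end{itemize}
The last authors also observed that the gluing argument behind the existence theorem can break down under symmetry. They described a family of genus $2$ surfaces whose handles might shrink to points along a minimizing sequence, and they raised the following question.
\begin{center}
\emph{Given a finite subgroup of $SO(4)$ or $O(4)$ preserving an embedded surface, does $W$ attain its infimum among the symmetric surfaces of that topology?}
\end{center}

We show that the answer is no, already for two of the groups used in \cite{KLW}. Put $n=m+1$, and define isometries of $\Sp^3\subset\C^2$ by
\[\tau(z,w)=(e^{i\pi/n}z,\bar w),\qquad \sigma(z,w)=(z,-w),\qquad \kappa(z,w)=(\bar z,\bar w).\]
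The groups we consider are
\[G_{m,1}=\la\tau^2,\sigma,\kappa\ra<SO(4),\qquad \Gamma_m=\la\tau,\sigma\ra\cong\Z_{2n}\times\Z_2,\qquad G^Q_{m,1}=\la\tau,\sigma,\kappa\ra .\]
The first two have order $4n$, and the third, which contains both, has order $8n$. The names $G_{m,1}$ and $G^Q_{m,1}$ are those of \cite{KLW}.

\begin{theorem}\label{th-main}
Let $m\ge1$, and let $G$ be $G_{m,1}$, $\Gamma_m$ or $G^Q_{m,1}$. Let $\mathcal M$ be the class of closed, connected, embedded, $G$-invariant surfaces of genus $2m$ in $\Sp^3$. In the single case $G=G_{2,1}$, include only surfaces that meet the circle $\{z=0\}$. Then
\[W(M)>2A_m-4\pi\quad\text{for all }M\in\mathcal M,\qquad\text{and}\qquad \inf_{\mathcal M}W=2A_m-4\pi .\]
In particular, $W$ has no minimizer in $\mathcal M$.
\end{theorem}

Thus $G^Q_{m,1}$ has a unique minimizer in genus $m$, by \cite{KLW}, and none in genus $2m$. The group $G_{1,1}$ consists of the diagonal matrices in $SO(4)$, and its infimum in genus $2$ is $4\pi^2-4\pi$. Our minimizing sequence lies in a single equivariant isotopy class, so the answer stays negative if ``topology'' is read in that finer sense. The degeneration anticipated in \cite{KLW} is forced in these classes.

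\begin{theorem}\label{th-limit}
Let $M_j\in\mathcal M$ satisfy $W(M_j)\to2A_m-4\pi$. Then a subsequence converges as varifolds to a great $2$-sphere with multiplicity one. If $G\supset\Gamma_m$, the circle $\{w=0\}$ cuts $M_j$ into two halves. Along a subsequence, each half converges after M\"obius transformations to a surface congruent to $\xi_{m,1}$.
\end{theorem}

The symmetry forces $M$ to consist of two congruent halves, each spanning a great circle. Closing one half with a hemisphere produces a creased surface of infinite energy, and the Li--Yau argument \cite{LY} does not apply to it directly. We overcome this by letting the hemisphere depend on the M\"obius transformation, and by folding the surface when the hemisphere carries too much mass. The resulting inequality needs no symmetry.

\begin{theorem}\label{th-LY}
Let $\Sigma$ be a compact connected surface, and let $f:\Sigma\to\Sp^N$, $N\ge3$, be an immersion mapping $\partial\Sigma$ diffeomorphically onto a great circle. Let $\hS$ be the closed conformal surface obtained by attaching a round hemisphere along that circle. Then every smooth conformal metric $\mathfrak g$ on $\hS$ satisfies
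\[\lambda_1(\mathfrak g)\,\area(\mathfrak g)\le 2W(f)+4\pi ,\]
and the inequality is strict unless $\Sigma$ is a disk.
\end{theorem}

The use of balanced coordinate functions is due to Hersch \cite{Hersch} and Li--Yau \cite{LY}, and its sharp form for closed minimal surfaces to Montiel--Ros \cite{MR}. The closest work on surfaces spanning a circle is that of Bernstein--Ketover \cite{BeK} on M\"obius bands, and of Pozzetta \cite{Po}. Pozzetta states that the infimum of $\int|H|^2$ among surfaces of genus $g\ge1$ spanning a circle in $\R^3$ is not attained and is $4\pi$ less than the least energy of a closed surface of genus $g$. With \cite{MN} and our Proposition \ref{prop-split}, that statement would give the lower bound in Theorem \ref{th-main} for $m=1$. For $m\ge2$ one would also need Kusner's conjecture. The arXiv version of \cite{Po} proves its lower bound for a planar conormal, and passes to conormals $L^2$-close to planar by a limiting step that we could not verify. We do not use it.

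We do not prove Kusner's conjecture. Nor do we decide the question for the particular group pictured in \cite[Figure 1]{KLW}, although our genus $2$ groups $G_{1,1}$ and $\Gamma_1$ have the same order.

\vspace{3mm}
\noindent\textbf{Plan of the paper.}
Section 2 characterizes the conformal structure of $\xi_{m,1}$ and constructs a minimizing sequence. Section 3 splits each $M\in\mathcal M$ into halves and builds from one half a surface with that conformal structure. Section 4 estimates the energy of three kinds of test map. Section 5 proves Theorems \ref{th-main} and \ref{th-limit}, and Section 6 proves Theorem \ref{th-LY}.

\section{On the symmetries and conformal structure of $\xi_{m,1}$}

Set
\[\gamma=\{z=0\},\qquad C=\{w=0\},\qquad P=(0,1),\qquad Q_l=(e^{i\pi l/n},0).\]
Then $\rho:=\tau^2$ is a rotation of order $n$ about $\gamma$. The map $\sigma$ is the halfturn about $C$, and it commutes with $\tau$ and $\kappa$. The isometry $J(z,w)=(z,iw)$ normalizes all three groups. It commutes with $\rho$ and $\sigma$, and conjugates $\tau$ to $\tau\sigma$ and $\kappa$ to $\kappa\sigma$.

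We use the following facts about $\xi=\xi_{m,1}$.
\begin{enumerate}
\item[(L1)] It is an embedded minimal surface of genus $m$, invariant under $G^Q_{m,1}$. It meets $\gamma$ orthogonally, exactly at the four points $(0,i^j)$ \cite{Lawson}, \cite[Section 2]{KLW}.
\item[(L2)] Its first nonzero Laplace eigenvalue is $2$ \cite{CS}.
\item[(L3)] The corresponding eigenspace is spanned by the coordinate functions \cite{KW} (see also \cite[Section 1]{KLW}).
\end{enumerate}
Fact (L3) is needed only for the last assertion of Theorem \ref{th-limit}.

\subsection{Capped surfaces}\label{sec-cap}
Write points of $\R^{N+1}=\C\times\R^{N-1}$ as $x=(z,y)$, and let $C=\Sp^N\cap\{y=0\}$. For $N=3$ we have $y=w$. A \emph{spanning surface} is a compact connected surface $\Sigma$ with a continuous map $f:\Sigma\to\Sp^N$ such that
\begin{itemize}
\item $f$ maps $\partial\Sigma$ homeomorphically onto $C$;
\item $\Sigma$ is glued along edges from finitely many surfaces with corners, on each of which $f$ is a smooth immersion.
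\end{itemize}
Its \emph{capped surface} is $\hS=\Sigma\cup_C D$, where $D=\{(z,h)\in\Sp^2: h\ge0\}$.

The metrics of the pieces give $\hS$ a bounded measurable conformal structure. By the measurable Riemann mapping theorem, $\hS$ is a smooth conformal surface, and its isometries are conformal. A continuous map $\Phi$ that is Lipschitz on each piece belongs to $H^1(\hS)$, and its energy $E(\Phi)=\frac12\int|d\Phi|^2$ is the sum of the energies of the pieces.

\subsection{Conformal rigidity}

\begin{lemma}\label{lem-rigid}
Let $X$ be a closed Riemann surface, and let $t$ be a holomorphic automorphism of order $2n$ which has a fixed point. Suppose that $X/\la t^2\ra$ is a sphere. Suppose also that a continuous function $z:X\to\C$ satisfies $z\circ t=e^{i\pi/n}z$ and has exactly four zeros, each fixed by $t^2$, near each of which $z$ is a local homeomorphism. Then some biholomorphism $X\to\xi$ conjugates $\la t\ra$ to $\la\tau\ra$.
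\end{lemma}

\begin{proof}
Nontrivial powers of $t$ can fix only zeros of $z$. At a zero of local degree $\pm1$, the map $t^2$ is a rotation by $\pm2\pi/n$. The degrees sum to zero, so two are positive and two are negative.

The map $t$ preserves these degrees and fixes one zero, so it also fixes the other zero of the same degree. It induces a nontrivial holomorphic involution of $X/\la t^2\ra$. Such an involution has only two fixed points, so it exchanges the remaining two zeros. Choose a coordinate $\zeta$ on the quotient in which the involution is $\zeta\mapsto-\zeta$, the fixed zeros are $0,\infty$, and the other zeros are $\pm1$.

The cyclic covering $X\to X/\la t^2\ra$ has the same monodromy generator at $\pm1$, and the inverse generator at $0$ and $\infty$. It is therefore the covering $u^n=\zeta-1/\zeta$, and $\la t\ra$ is the group of all lifts of $\zeta\mapsto\pm\zeta$. Hence $(X,\la t\ra)$ is unique up to isomorphism.

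It remains to check that $(\xi,\tau)$ satisfies the hypotheses. The map $\tau$ fixes $P$ and rotates $T_P\xi$ by $\pi/n$, so it is holomorphic. The coordinate $z$ has four nondegenerate zeros by (L1). The Riemann--Hurwitz relation then shows that $\xi/\la\rho\ra$ is a sphere.
\end{proof}

\subsection{Comparison surfaces}

\begin{lemma}\label{lem-upper}
There are embedded $G^Q_{m,1}$-invariant surfaces $M_\varepsilon$ of genus $2m$, meeting $\gamma$ and depending smoothly on small $\varepsilon>0$, such that $W(M_\varepsilon)\to2A_m-4\pi$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Project stereographically to $\C\times\R$, sending $P$ to $0$ and $C$ to the horizontal unit circle. The group $\la\tau,\kappa\ra$ then acts linearly. The map $\sigma$ becomes inversion in the unit sphere followed by reflection in the horizontal plane.

Near $0$, the surface $\xi$ is the graph of a function $u$ with $u(0)=0$ and $du(0)=0$. Multiply $u$ by a radial cutoff equal to $0$ on $|z|\le\varepsilon$ and to $1$ on $|z|\ge2\varepsilon$. The second derivatives stay bounded. We obtain an embedded $\la\tau,\kappa\ra$-invariant surface $\xi_\varepsilon$ which is flat in the ball $B_\varepsilon$ and satisfies $W(\xi_\varepsilon)=A_m+O(\varepsilon^2)$.

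Dilate by $2/\varepsilon$ and remove the open unit disk, which is a great hemisphere of $\Sp^3$. The remainder $\Sigma$ has energy $W(\xi_\varepsilon)-2\pi$, lies outside the open unit ball, and is flat near $C$. Hence $M_\varepsilon=\Sigma\cup\sigma\Sigma$ is smooth and embedded, and has the stated properties.
\end{proof}

\section{Embedded symmetric surfaces of genus $2m$}

Since $G^Q_{m,1}\supset\Gamma_m$, it suffices to treat $G=\Gamma_m$ and $G=G_{m,1}$. Each element of $G$ either preserves or exchanges the two sides of $M$. In the second case its fixed points lie on $M$. The count below parallels \cite[Section 3]{KLW}, where surfaces containing $C$ appear as a case excluded by a genus bound.

\begin{proposition}\label{prop-split}
Let $M\in\mathcal M$. After an isometry normalizing $G$, we have $M=\Sigma\cup\sigma\Sigma$, where $\Sigma$ is a connected $\rho$-invariant surface with $\partial\Sigma=\Sigma\cap\sigma\Sigma=C$. The half $\Sigma$ meets $\gamma$ orthogonally at three points, and $\Sigma/\la\rho\ra$ is a disk. Moreover $\tau\Sigma=\Sigma$ if $G=\Gamma_m$, and $\kappa\Sigma=\Sigma$ if $G=G_{m,1}$.
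\end{proposition}

\begin{proof}
\emph{Step 1: $\rho$ preserves the sides.} If $\tau\in G$, this holds because $\rho=\tau^2$. If $n\ge3$, it holds because a rotation of order $n$ preserves no plane containing its axis.

Suppose $G=G_{1,1}$, which consists of $\pm I$ and six halfturns. The free involution $-I$ exchanges the sides, since otherwise $M/\{\pm I\}$ would be orientable with Euler number $-1$. So the elements preserving the sides form a Klein four-group of halfturns, acting holomorphically on $M$. Each of its involutions has $2$ or $6$ fixed points. By the Riemann--Hurwitz relation, the total number of these fixed points is $2$ modulo $8$. Hence one involution has $6$ fixed points. After permuting the real coordinates, it is $\rho$.

\emph{Step 2: $M$ meets $\gamma$ at six points.} At each point of $M\cap\gamma$ the unit normal is fixed by $\rho$. So $M$ meets $\gamma$ orthogonally, at an even number $a$ of points. If $M/\la\rho\ra$ has genus $\hat g$, then $2-4m=n(2-2\hat g)-ma$, that is,
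\[m(3-a/2)=n\hat g .\]
Since $m$ and $n$ are coprime, either $a=6$ and $\hat g=0$, or $(n,a)$ is $(2,2)$ or $(3,0)$. For $G_{1,1}$ and $G_{2,1}$ the last two cases are excluded by Step 1 and by the definition of $\mathcal M$, respectively. It remains to exclude them for $\Gamma_m$.

Suppose $(n,a)=(2,2)$. The set $M\cap\gamma$ is invariant under $w\mapsto-w$ and $w\mapsto\bar w$, so it is $\{(0,\pm1)\}$ or $\{(0,\pm i)\}$. Then $\tau$ or $\tau\sigma$ fixes both points and acts holomorphically on $M$ with order $4$. Its square has no other fixed points. The Euler number $\chi$ of the quotient satisfies $-2=4\chi-6$, which is impossible because $\chi$ is even.

Suppose $(n,a)=(3,0)$. Then $\gamma$ lies on one side of $M$, so all of $\Gamma_2$ preserves the sides. In particular $M$ meets $C$ orthogonally, at $b$ points say. The group $\la\rho,\sigma\ra$ has order $6$ and acts freely on $M\setminus C$. So $-6=6\chi-b$ with $\chi$ even, and $b\equiv6\pmod{12}$. However, $\tau$ rotates $C$ by $\pi/3$ and preserves the sides. Each sixth of $C$ therefore contains an even number of crossings, and $12$ divides $b$. This is a contradiction.

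\emph{Step 3: splitting.} The halfturn $\sigma$ acts antipodally on $\gamma$, and each half of $\gamma$ crosses $M$ three times. So $\sigma$ exchanges the sides, and $C\subset M$. The curve $C/\la\rho\ra$ divides the sphere $M/\la\rho\ra$ into two disks. They are exchanged by $\sigma$, which acts near this curve as a reflection. Let $\Sigma$ and $\sigma\Sigma$ be their preimages. These are connected, because $M$ and $C$ are.

If $G=\Gamma_m$, exactly one of $\tau$ and $\tau\sigma$ preserves $\Sigma$. If $G=G_{m,1}$, exactly one of $\kappa$ and $\kappa\sigma$ does. Applying $J$ if necessary completes the proof.
\end{proof}

For $G=G_{m,1}$ the capped surface $\hS$ need not be conformally equivalent to $\xi$. We correct this by cutting $\Sigma$ in two and regluing.

\begin{proposition}\label{prop-reglue}
Let $\Sigma$ be as in Proposition \ref{prop-split}, replaced by $\sigma\Sigma$ if necessary. There are a spanning surface $f':\Sigma'\to\Sp^3$ and an isometry $t$ of $\hS'$ such that:
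\begin{enumerate}
\item $f'\circ t=\tau\circ f'$ on $\Sigma'$, and $t$ rotates $D$ by $\pi/n$;
\item some conformal map $\hS'\to\xi$ conjugates $\la t\ra$ to $\la\tau\ra$;
\item if $G=\Gamma_m$, then $\Sigma'=\Sigma$; if $G=G_{m,1}$, then $\Sigma$ is made of two pieces $T$ and $\kappa T$, and $\Sigma'$ is made of $T$ and $\tau T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orient $\Sigma$ so that $\arg z$ increases along its boundary. If $G=\Gamma_m$, take $\Sigma'=\Sigma$ and extend $\tau$ over $D$ by rotation. The coordinate $z$ has three zeros on $\Sigma$ and one on $D$, and Lemma \ref{lem-rigid} applies.

Let $G=G_{m,1}$. Each halfturn $\kappa\rho^j$ preserves $\Sigma$ and reverses $C$, so it reverses the orientation of $M$ and exchanges the sides. Its axis therefore lies on $M$. These axes are the great circles through $P$ and the points $Q_l$. We may assume $P\in\Sigma$. Then the axes meet $\Sigma$ exactly in the $2n$ quarter circles $\alpha_l$ from $P$ to $Q_l$.

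The image of $\bigcup\alpha_l$ in the disk $\Sigma/\la\rho\ra$ is an arc fixed by $\kappa$. It divides the disk into two triangles exchanged by $\kappa$. The two points of $\Sigma\cap\gamma$ other than $P$ are also exchanged, so one lies inside each triangle. Cut $\Sigma$ along the $\alpha_l$, and let $T$ be the part lying over one triangle. Each $\alpha_l$ occurs once as a side of $T$. The piece $T$ contains alternate arcs $Q_lQ_{l+1}$ of $C$ and alternate sectors at $P$.

Since $\tau\alpha_l=\alpha_{l+1}$, each $\alpha_l$ is also a side of $\tau T$, and $\tau T$ contains the complementary arcs of $C$ and the complementary sectors at $P$. Glue $T$ to $\tau T$ along the $\alpha_l$, ignoring any other intersections, to get a spanning surface $\Sigma'$. The boundary of $T$ runs along the $\alpha_l$ alternately outward and inward. So the orientation of $T$ and its image under $\tau$ combine to orient $\Sigma'$.

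Because $\tau^2T=T$, the map $\tau$ induces an orientation-preserving isometry $t$ of $\hS'$ satisfying (1). The quotient $\Sigma'/\la t^2\ra$ consists of two triangles glued along two sides, so $\hS'/\la t^2\ra$ is a sphere. The function $z$ vanishes at $P$, at one interior point of each of $T$ and $\tau T$, and at the center of $D$. It is a local homeomorphism at each of these points. Lemma \ref{lem-rigid} gives (2).
\end{proof}

\section{Test maps on a capped surface}

For $v\in\R^{N+1}$ put $\la v\ra=\sqrt{1+|v|^2}$ and $\ell_v(x)=\la v\ra-v\cdot x$. If $v=sp$ with $|p|=1$ and $s\ge0$, define
\begin{equation}\label{eq-F}
F_v(x)=\frac{x-(x\cdot p)p+\big(\la v\ra\, x\cdot p-s\big)p}{\ell_v(x)} .
\end{equation}
This is a M\"obius transformation of $\Sp^N$ with conformal factor $1/\ell_v$ and inverse $F_{-v}$. As $s\to\infty$, we have $F_{sp}(x)\to-p$ for every $x\ne p$.

Let $f=(z,y):\Sigma\to\Sp^N$ be a spanning surface. For a unit vector $e\in\R^{N-1}$, define the \emph{capped map} $f_e:\hS\to\Sp^N$ and the \emph{folded map} $f_*:\hS\to\Sp^2$ by
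\[f_e=\begin{cases}(z,y)&\text{on }\Sigma,\\ (z,he)&\text{on }D,\end{cases}\qquad\qquad
f_*=\begin{cases}(z,-|y|)&\text{on }\Sigma,\\ (z,h)&\text{on }D.\end{cases}\]

The first estimate applies when the M\"obius transformation shrinks the cap.

\begin{lemma}\label{lem-cap}
Let $f$ be a smooth immersion, let $v=(0,-se)$ with $s\ge0$, and let $H_v$ be the mean curvature vector of $F_v\circ f$. Then $F_v\circ f_e$ maps $D$ conformally onto a disk of area $2\pi(1-s/\la v\ra)$ in a great $2$-sphere, and
\[E(F_v\circ f_e)\le W(f)+2\pi-\int_\Sigma|H_v|^2\,dA_v .\]
\end{lemma}

\begin{proof}
The map $F_v$ preserves the great $2$-sphere containing $f_e(D)$. The image of $D$ has area
\[2\pi\int_0^1\frac{dh}{(\la v\ra+sh)^2}=2\pi\Big(1-\frac{s}{\la v\ra}\Big).\]
The density $(1+|H|^2-K)\,dA$ is pointwise M\"obius invariant \cite{Chen}. By Gauss--Bonnet, $W+\int_{\partial\Sigma}k_g$ is therefore invariant too. For $f$ we have $k_g=0$. For $F_v\circ f$, with $\eta$ the outer unit conormal of $f$,
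\[\int_{\partial\Sigma} k_g=-\int_C\partial_\eta\log\ell_v=-\frac{s}{\la v\ra}\int_C e\cdot\eta\ \ge\ -\frac{2\pi s}{\la v\ra}.\]
Hence $\area(F_v\circ f)+\int|H_v|^2dA_v\le W(f)+2\pi s/\la v\ra$. Now add the area of the cap, and recall that energy equals area for conformal maps.
\end{proof}

This estimate can fail if the cap is enlarged instead. For example, two great hemispheres meeting at a right angle have a M\"obius image of area $9\pi/2$. In that range we fold first.

\begin{lemma}\label{lem-fold}
For any spanning surface and $v=(0,s)\in\C\times\R$ with $s\ge0$,
\[E(F_v\circ f_*)\le\area(f)+2\pi .\]
\end{lemma}

\begin{proof}
On $\Sigma$ the energy density $\epsilon=\frac12|df_*|^2$ is at most $1$, and at least the Jacobian of $f_*$. The boundary $\partial\Sigma$ is mapped homeomorphically onto the equator. By the mod $2$ degree, $f_*(\Sigma)$ is thus the whole lower hemisphere $\Sp^2_-$. There $\ell_v\ge1$, so the area formula gives
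\[\int_\Sigma\frac{\epsilon}{\ell_v^2}=\int_\Sigma\epsilon-\int_\Sigma(1-\ell_v^{-2})\,\epsilon\le\area(f)-2\pi+\area\big(F_v(\Sp^2_-)\big).\]
The energy on $D$ is $4\pi-\area(F_v(\Sp^2_-))$. Adding the two proves the lemma.
\end{proof}

Let $\mu$ be the area measure of a smooth conformal metric on $\hS$, scaled to total mass $1$. Call a map $\Phi$ \emph{balanced} if $\int\Phi\,d\mu=0$, and set
\[\mathbf m=\int_\Sigma y\,d\mu,\qquad m_*=\int_\Sigma|y|\,d\mu,\qquad c=\int_Dh\,d\mu>0 .\]
The next lemma covers the range between the previous two.

\begin{lemma}\label{lem-mix}
Suppose $\int_{\hS}z\,d\mu=0$ and $|\mathbf m|\le c\le m_*$. Then there is a balanced map $\Phi:\hS\to\Sp^{N+1}$ with $E(\Phi)\le\area(f)+2\pi$ which takes $D$ isometrically onto a great hemisphere.
\end{lemma}

\begin{proof}
Choose $\theta$ with $|\mathbf m|^2\cos^2\theta+m_*^2\sin^2\theta=c^2$, and put $Y=(y\cos\theta,|y|\sin\theta)$ on $\Sigma$. Then $|Y|=|y|$ and $|dY|\le|dy|$. Moreover $\int_\Sigma Y\,d\mu=-ce$ for some unit vector $e\in\R^N$. Take $\Phi=(z,Y)$ on $\Sigma$ and $\Phi=(z,he)$ on $D$.
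\end{proof}

\begin{lemma}\label{lem-strict}
Let $(X,\mathfrak g)$ be a closed connected surface, and let $\Phi\in H^1(X,\Sp^k)$ be balanced for its area measure. Then $\lambda_1(\mathfrak g)\area(\mathfrak g)\le2E(\Phi)$. If $\Phi$ maps some nonempty open set conformally into a great $2$-sphere, then the inequality is strict unless $X$ is a sphere.
\end{lemma}

\begin{proof}
Apply the Rayleigh inequality to the components of $\Phi$ and sum. If equality holds, the components lie in the first eigenspace. Then $\Phi$ is a smooth harmonic map with $|d\Phi|^2=\lambda_1$. By unique continuation, $\Phi$ maps all of $X$ into the great $2$-sphere. Its Hopf differential is holomorphic and vanishes on an open set, so it vanishes everywhere. Thus $\Phi$ is a conformal local diffeomorphism to $\Sp^2$, hence a covering, and $X$ is a sphere.
\end{proof}

\section{Nonexistence of $W$-minimizing embedded symmetric surfaces}

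\begin{proof}[Proof of Theorem \ref{th-main}]
By Lemma \ref{lem-upper}, only the strict lower bound remains to be proved. Let $M=\Sigma\cup\sigma\Sigma$ and $f':\Sigma'\to\Sp^3$ be as in Section 3. Give $\hS'$ the metric of $\xi$ by Proposition \ref{prop-reglue}(2). Its normalized area measure $\mu$ is $t$-invariant.

Let $p=\pm P$, and regard $p$ also as a unit vector in the $w$-plane. The maps $F_{sp}$ commute with $\tau$ and $\kappa$. By Proposition \ref{prop-reglue}(3), $\area(F_{sp}\circ f')=\area(F_{sp}(\Sigma))$ for every $s\ge0$. Lemma \ref{lem-cap}, applied to the smooth surface $\Sigma$, therefore gives
\begin{equation}\label{eq-energy}
E(F_{sp}\circ f'_{-p})\le W(\Sigma)+2\pi-\int_{F_{sp}(\Sigma)}|H|^2 .
\end{equation}
Also $\area(f')=\area(\Sigma)\le W(\Sigma)$.

By equivariance, the mean of $F_{sp}\circ f'_{-p}$ is a multiple of $P$, and the mean of $F_{(0,s)}\circ f'_*$ is vertical. Likewise $\int z\,d\mu=0$, and $\mathbf m$ is a multiple of $P$. Here $\mathbf m$, $m_*$ and $c$ refer to $f'$. Since $|\mathbf m|\le m_*$, exactly one of three cases occurs.

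\begin{enumerate}
\item[(a)] $c<|\mathbf m|$. Take $p=\mathbf m/|\mathbf m|$. The $p$-component of the mean of $F_{sp}\circ f'_{-p}$ is $|\mathbf m|-c>0$ at $s=0$. It tends to $-1$ as $s\to\infty$, because only finitely many points are mapped to $p$. So $\Phi=F_{sp}\circ f'_{-p}$ is balanced for some $s>0$.
\item[(b)] $|\mathbf m|\le c\le m_*$. Take the balanced map $\Phi$ of Lemma \ref{lem-mix}.
\item[(c)] $m_*<c$. The vertical component of the mean of $F_{(0,s)}\circ f'_*$ is $c-m_*>0$ at $s=0$, and it tends to $-1$ as $s\to\infty$. So $\Phi=F_{(0,s)}\circ f'_*$ is balanced for some $s>0$.
\end{enumerate}

In each case $E(\Phi)\le W(\Sigma)+2\pi$, by \eqref{eq-energy}, Lemma \ref{lem-mix} or Lemma \ref{lem-fold}. In each case $\Phi$ maps $D$ conformally into a great $2$-sphere. Since $\xi$ has positive genus, Lemma \ref{lem-strict} and (L2) yield
\[2A_m<2E(\Phi)\le2W(\Sigma)+4\pi=W(M)+4\pi .\qedhere\]
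\end{proof}

\begin{proof}[Proof of Theorem \ref{th-limit}]
We pass to subsequences without comment. Let $\Sigma_j$ be the half of $M_j$ used above. Let $\Phi_j:\xi\to\Sp^4$ be its balanced map, and let $D_j\subset\xi$ be the cap. Then
\[0\le\int_\xi\big(|d\Phi_j|^2-2|\Phi_j|^2\big)\le W(M_j)+4\pi-2A_m\longrightarrow0 .\]
Expanding in eigenfunctions shows that $\Phi_j$ converges strongly in $H^1$ to a map $\Phi$ whose components lie in the first eigenspace. The limit is real analytic, with $|\Phi|=1$ and $|d\Phi|^2=2$.

We claim that $\mu(D_j)\to0$. Suppose instead that $\mu(D_j)\ge\delta>0$. The map $\Phi_j$ takes $D_j$ conformally into a $3$-dimensional subspace $V_j$, and we may assume $V_j\to V$. The integrals over $D_j$ of $\operatorname{dist}(\Phi,V)^2$ and of the norm of the Hopf differential of $\Phi$ then tend to zero. Since the zero set of a nonzero analytic function is null, both quantities vanish identically. As in Lemma \ref{lem-strict}, $\Phi$ is then a covering of $\Sp^2$, which is impossible.

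By strong convergence, the energy of $\Phi_j$ on $D_j$ tends to zero. This energy is at least $2\pi$ in cases (b) and (c). So case (a) holds for large $j$, with $p$ fixed and $s_j\to\infty$. Put $N_j=F_{s_jp}(\Sigma_j)$. Since $E(\Phi_j)\to A_m$, inequality \eqref{eq-energy} gives
\begin{equation}\label{eq-H}
\int_{N_j}|H|^2\longrightarrow0 .
\end{equation}
The maps $\Phi_j$ are now conformal maps into $\Sp^3$. So $\Phi$ is an isometric minimal immersion of $\xi$ into $\Sp^3$. Its image $\xi'$ has area $A_m<8\pi$ and is therefore embedded \cite{LY}. Strong $H^1$ convergence implies that $\Phi_j(\Sigma_j')\to\xi'$ as varifolds.

Suppose $G\supset\Gamma_m$, so that $\Phi_j(\Sigma'_j)=N_j$. By (L3), $\Phi$ is the restriction of a linear map $L$ of $\R^4$. At each $x\in\xi$, the quadratic form $L^TL-I$ vanishes on the hyperplane $\R x\oplus T_x\xi$. A nonzero quadratic form vanishes on at most two hyperplanes, so $L$ is orthogonal. Thus $\xi'$ is congruent to $\xi$. The other half of $M_j$ is congruent to $\Sigma_j$, and this proves the last assertion.

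For the first assertion, put $\ell_j=\ell_{-s_jp}$. The transformation law for the mean curvature gives
\[\int_{\Sigma_j}|H|^2=\int_{N_j}|H+\nabla^\perp\log\ell_j|^2 .\]
The function $\ell_j$ is invariant under $\tau$ and $\kappa$. So $|\nabla^\perp\log\ell_j|^2$ has the same integral over $N_j$ as over $\Phi_j(\Sigma'_j)$. Away from $-p$, we have $\nabla\log\ell_j\to\nabla\log u$ locally uniformly, where $u=1+p\cdot x$. With \eqref{eq-H}, this gives
\[\liminf\int_{\Sigma_j}|H|^2\ge\int_{\xi'}|\nabla^\perp\log u|^2 .\]
On the minimal surface $\xi'$ one computes $\Delta\log u=-1+|\nabla^\perp\log u|^2$ away from $-p$. If $-p\in\xi'$, there is in addition a point mass $4\pi$ there. The right-hand side above is therefore at least $A_m-4\pi$. Since $W(\Sigma_j)\to A_m-2\pi$, we obtain $\limsup\area(M_j)\le4\pi$.

Each $M_j$ bisects the volume of $\Sp^3$, because its sides are exchanged by a halfturn. By the isoperimetric inequality and its equality case, one side converges in $L^1$ to a hemisphere, and the perimeters converge. Reshetnyak's continuity theorem then gives varifold convergence to a great $2$-sphere with multiplicity one.
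\end{proof}

\section{Surfaces spanning a circle, without symmetry}

Without symmetry, all components of the test map must be balanced at once. We do this by minimizing an averaged Busemann function, as for the conformal barycenter of Douady and Earle \cite{DE}. Our parameter space consists of two pieces glued along a hyperbolic plane.

\begin{proof}[Proof of Theorem \ref{th-LY}]
Let $\mu$ be the normalized area measure of $\mathfrak g$. For $v=(a,b)\in\C\times\R^{N-1}$, and for $v=(a,s)\in\C\times[0,\infty)$, define respectively
\begin{align*}
B(a,b)&=\int_\Sigma\log(\la v\ra-a\cdot z-b\cdot y)\,d\mu+\int_D\log(\la v\ra-a\cdot z+|b|h)\,d\mu,\\
B_*(a,s)&=\int_{\hS}\log\ell_v\circ f_*\,d\mu .
\end{align*}
Thus $B(v)=\max_e\int\log\ell_v\circ f_e\,d\mu$, and for $b\neq0$ the maximum is attained at $e=-b/|b|$. The two functions agree when $b=0$ and $s=0$.

Both functions are proper. Indeed, the relevant map $f_e$ or $f_*$ sends only finitely many points to $p=v/|v|$; for $f_*$ this uses $s\ge0$. By compactness there is $\delta>0$, independent of $p$ and $e$, such that the set where $1-p\cdot x<\delta$ has measure at most $1/3$. We have $\ell_v\ge1/(2\la v\ra)$ everywhere, and $\ell_v\ge\delta|v|$ off that set. So for large $|v|$ both functions are at least
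\[\tfrac23\log(\delta|v|)-\tfrac13\log(2\la v\ra),\]
which tends to infinity. Choose a point minimizing the smaller of $\min B$ and $\min B_*$.

We may assume $a=0$ at this point. To see this, let the Lorentz group act on the coordinates $(\la v\ra,a)$, fixing $b$ and $s$. The corresponding M\"obius transformations preserve $C$, $W(f)$ and each hemisphere $f_e(D)$. They commute with folding and induce conformal equivalences of the capped surfaces. Applying one to $f$ and $\mu$ reparametrizes $B$ and $B_*$ and adds the same constant to both.

By \eqref{eq-F}, for any map $\Psi$ into a sphere, $v$ is critical for $\int\log\ell_v\circ\Psi\,d\mu$ exactly when $F_v\circ\Psi$ is balanced. There are three cases.

If the minimum is that of $B$ at some $b\ne0$, put $e=-b/|b|$. The function $B$ is smooth near this point, and $\int\log\ell_v\circ f_e\,d\mu$ touches it from below there. So $F_v\circ f_e$ is balanced, and Lemma \ref{lem-cap} applies.

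If the minimum is that of $B_*$ at some $s>0$, then $F_v\circ f_*$ is balanced, and Lemma \ref{lem-fold} applies.

Otherwise the origin minimizes both functions. Differentiating in $a$ gives $\int z\,d\mu=0$. The one-sided derivatives in $b$ and $s$ give $|\mathbf m|\le c$ and $c\le m_*$. So Lemma \ref{lem-mix} applies.

In every case we obtain a balanced map of energy at most $W(f)+2\pi$ which takes $D$ conformally into a great $2$-sphere. Lemma \ref{lem-strict} completes the proof.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The lower bound for $\Gamma_m$ does not depend on embeddedness or on codimension. Let $\Sigma$ be a half as in Proposition \ref{prop-split}, with its action of $\tau$. Let $f:\Sigma\to\Sp^N$ be any immersion spanning a great circle which intertwines $\tau$ with an isometry of $\Sp^N$. The action of $\tau$ on the new capped surface has the same topological type as before, so Lemma \ref{lem-rigid} applies. Theorem \ref{th-LY} then gives $W(f)>A_m-2\pi$.

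\item The projective plane has a single conformal class, and its round metric has $\lambda_1\cdot\area=12\pi$. Hence every immersed M\"obius band spanning a great circle in $\Sp^N$ has $W>4\pi$. For $N\ge4$ this is sharp, as one sees by applying the construction of $\Sigma$ in Lemma \ref{lem-upper} to the Veronese surface, whose energy is $6\pi$. So the infimum is not attained for $N\ge4$, whereas it is attained in $\Sp^3$ \cite{BeK}.

\item The extra condition for $G_{2,1}$ excludes genus $4$ surfaces of a different equivariant type; compare \cite[Section 5]{KLW}. We do not know their infimum.

\item The genus $2$ surfaces $M_\varepsilon$ are antipodally symmetric. It would be interesting to know whether $W>4\pi^2-4\pi$ for every antipodally symmetric embedded surface of genus $2$. Our argument uses a round circle on the surface and does not reach this case.
\end{enumerate}
\end{remark}

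\begin{thebibliography}{99}
\bibitem{BK} M. Bauer, E. Kuwert, \emph{Existence of minimizing Willmore surfaces of prescribed genus}, Int. Math. Res. Not. 2003, no. 10, 553--576.
\bibitem{BeK} J. Bernstein, D. Ketover, \emph{On the Willmore energy of M\"obius bands}, arXiv:2609.26745.
\bibitem{Chen} B.-Y. Chen, \emph{Some conformal invariants of submanifolds and their applications}, Boll. Un. Mat. Ital. (4) 10 (1974), 380--385.
\bibitem{CS} J. Choe, M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\Sp^3$}, Indiana Univ. Math. J. 58 (2009), 269--281.
\bibitem{DE} A. Douady, C. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.
\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.
\bibitem{K89} R. Kusner, \emph{Comparison surfaces for the Willmore problem}, Pacific J. Math. 138 (1989), 317--345.
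\bibitem{K96} R. Kusner, \emph{Estimates for the biharmonic energy on unbounded planar domains, and the existence of surfaces of every genus that minimize the squared-mean-curvature integral}, in Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 67--72.
\bibitem{KLW} R. Kusner, Y. L\"u, P. Wang, \emph{The Willmore problem for surfaces with symmetry}, arXiv:2410.12582.
\bibitem{KW} R. Kusner, P. Wang, \emph{Willmore stability of minimal surfaces in the $n$-sphere}, arXiv:2611.26238.
\bibitem{Lawson} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.
\bibitem{LY} P. Li, S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.
\bibitem{MN} F. C. Marques, A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014), 683--782.
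\bibitem{MR} S. Montiel, A. Ros, \emph{Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. 83 (1986), 153--166.
\bibitem{NW} R. Ni, P. Wang, \emph{The Willmore conjecture for $2$-tori in the $n$-sphere}, arXiv:2612.14351.
\bibitem{Po} M. Pozzetta, \emph{On the Plateau--Douglas problem for the Willmore energy of surfaces with planar boundary curves}, arXiv:1810.07662.
\bibitem{Simon} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.
\end{thebibliography}

\end{document}
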